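\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title{Beyond $WL\log W$: Lower Bounds on the VC Dimension of\\ Sigmoid and Piecewise Polynomial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ReLU network with $W$ parameters and $L$ layers has VC dimension $O(WL\log W)$. For sigmoid and piecewise polynomial activations the known upper bounds are larger, and it has been unresolved since the 1990s whether they need to be. We show that the ReLU bound fails in both cases. Sigmoid networks with three hidden layers can have VC dimension at least $W\log W\,(\log\log W)^{1/2-o(1)}$, so at constant depth they exceed every threshold or piecewise polynomial network by an unbounded factor. A piecewise polynomial activation obeys the ReLU bound if and only if it is piecewise linear or a polynomial. For all other piecewise polynomial activations, we prove a lower bound of $\Omega(WL^2/\log(L/\log W))$ on a range of depths in which $L/\log W$ is unbounded. On that range, the $O(WL^2)$ bound of Bartlett, Maiorov, and Meir is tight up to a factor $O(\log\log\log W)$. The proofs turn the algebraic decomposition behind the recent disproof of the real $\tau$-conjecture into a faster method of bit extraction.
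\end{abstract}

\section{Introduction}

The VC dimension of a class of classifiers determines how many examples are needed to learn it without distributional assumptions \cite{BEHW}. For neural networks, it depends on the number of parameters $W$, the number of layers $L$, and the activation function. Two kinds of activation are well understood. The largest VC dimension of a threshold network is $\Theta(W\log W)$ \cite{BH,Maass}. For ReLU networks, it is $O(WL\log W)$ and $\Omega(WL\log(W/L))$ \cite{BHLM}. Informally, each layer lets a ReLU network use another $\log W$ bits of each parameter.

We ask whether a curved activation can use more bits per layer. The known upper bounds allow this, but to our knowledge no sigmoid or piecewise polynomial construction has gone beyond the order $WL\log W$. We give such constructions for both families.

\medskip
\noindent\textbf{Problem description.} We use the standard model \cite{AB,BHLM}. An \emph{architecture} is a directed acyclic graph with input nodes, hidden units, and one output unit. A hidden unit applies the activation $\psi:\R\to\R$ to an affine function of its predecessors. The output unit computes an affine function, and an input is labeled $1$ if the result is positive. The \emph{parameters} are the edge weights and the biases, which may be arbitrary real numbers. The number of \emph{layers} is the length of the longest path, so a network with three hidden layers has $L=4$.

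\begin{definition}
An architecture \emph{shatters} a finite set of inputs if every labeling of the set is realized by some choice of parameters. We write $\VC_\psi(W,L)$ for the largest size of a set shattered by an architecture with activation $\psi$, at most $W$ parameters, and at most $L$ layers.
\end{definition}

Our question is whether $\VC_\psi(W,L)=O(WL\log W)$. Logarithms are to base two, and for large $t$ we write
\[
\rho(t)=\sqrt{\frac{\log\log t}{\log\log\log t}}.
\]

\medskip
\noindent\textbf{Sigmoid networks.} Let $\sigma(t)=1/(1+e^{-t})$. Karpinski and Macintyre \cite{KM} proved that a sigmoid network with $U$ units has VC dimension $O(W^2U^2)$. Koiran and Sontag \cite{KS} built sigmoid networks of VC dimension $\Omega(W^2)$, but their depth is linear in $W$. Bartlett, Maiorov, and Meir \cite{BMM} refined this to $\Omega(WL)$. At constant depth, the best lower bound has remained the $\Omega(W\log W)$ that Maass \cite{Maass} proved for threshold networks. This order is also an upper bound at constant depth for every piecewise polynomial activation \cite{BMM}, and for sigmoid networks with one hidden layer and Boolean inputs \cite{BW}.

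We prove that $\VC_\sigma(W,4)=\Omega(W\log W\cdot\rho(W))$, with Boolean inputs. A similar gain holds at every larger depth (Theorem~\ref{thm:sigmoid}), and for the tanh, softplus, ELU, SiLU, and GELU activations. As a consequence, one sigmoid architecture of constant depth with $o(2^\ell/\ell)$ parameters computes all Boolean functions of $\ell$ variables.

\medskip
\noindent\textbf{Piecewise polynomial networks.} For activations such as the squared ReLU, Bartlett, Maiorov, and Meir \cite{BMM} proved
\begin{equation}\label{eq:BMM}
\VC_\psi(W,L)=O(WL\log W+WL^2).
\end{equation}
Sakurai \cite{Sakurai} obtained a similar bound. Bartlett, Harvey, Liaw, and Mehrabian \cite{BHLM} removed the term $WL^2$ for piecewise linear activations. For higher degrees they left the dependence on depth between linear and quadratic, and the known lower bounds \cite{BHLM,BMM,Sakurai} are all $O(WL\log W)$.

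We show that the term $WL^2$ cannot be removed for any piecewise polynomial activation that is neither piecewise linear nor a polynomial. This term begins to dominate \eqref{eq:BMM} at $L=\log W$. For $2\log W\le L\le\rho(W)\log W$, we match it up to a factor $O(\log(L/\log W))$. An unbounded gain over $WL\log W$ persists at greater depths, up to $L=W^{0.99}$ for instance (Theorem~\ref{thm:pp}).

\medskip
\noindent\textbf{Key challenges.} The usual lower bound technique is bit extraction \cite{BHLM,BMM,KS}. Many labels are stored in the digits of one weight, the input selects a weight, and the network reads its digits. A layer of $S$ threshold tests cuts the line into at most $S+1$ intervals and therefore reads about $\log S$ bits. To read more at constant depth, we need a subnetwork whose number of sign changes is superpolynomial in its size.

A shallow sigmoid network can approximate sums of products of sparse polynomials of arbitrary degree. Koiran's real $\tau$-conjecture \cite{Koiran} predicted that such expressions have only polynomially many real roots. This has recently turned out to be false. Frijio \cite{Frijio} writes $\sum_{a<2^n}(-1)^aX^aY^{a^2}$, up to a monomial factor, as a sum of products of sparse polynomials of total size $2^{O(n/(\log n)^{1/4})}$. That paper points to \cite{Claude,Gerko} for closely related constructions. The algebraic part of our argument is a variant of Frijio's proof, and we do not claim its ideas as new. We prove the variant in full because we need properties that the theorem in \cite{Frijio} does not state. In particular, a saving of a factor $r$ in the exponent must require only $r$ factors in each product, so that it costs only $\log r$ layers of multiplication.

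Piecewise polynomial networks face a further obstacle. Reading $n$ bits in this way requires powers of degree up to $2^n$, and computing these takes $\Omega(n)$ layers. If we recomputed them after each group of bits, we would read only $O(1)$ bits per layer. We use an encoding in which deleting the bits already read multiplies the stored number by a known constant. The powers are then computed once, and each later update takes $O(\log r)$ layers.

\subsection{Preliminaries and definitions}\label{sec:prelim}

It is convenient to design networks with exact gates first. A \emph{circuit} is defined like an architecture, except that each hidden unit, or \emph{gate}, applies its own function $g$, which is defined and continuous on an open subset of $\R$. We use powers, the exponential, and the function $\step(t)=\ind[t>0]$ with domain $\R\setminus\{0\}$. A circuit \emph{strictly shatters} a finite set if every labeling is realized by parameters for which, on that set, the output is nonzero and every gate receives an argument in its domain.

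We say that $\psi$ \emph{simulates $g$ with $\kappa$ units} if $g$ is the limit, uniformly on compact subsets of its domain, of a sequence of functions $t\mapsto c_0+\sum_{j=1}^{\kappa}c_j\psi(u_jt+v_j)$. The next two lemmas are standard; see \cite{KS,LLPS} for similar arguments.

\begin{lemma}\label{lem:sim}
Suppose that a circuit strictly shatters a finite set and that $\psi$ simulates each of its gates. Replace each gate by the corresponding group of $\psi$-units, and each edge by all edges between the two groups. The resulting architecture has the same number of layers and shatters the set.
\end{lemma}

\begin{proof}
Fix a labeling and parameters that realize it. Replace every gate function by the $N$th member of its approximating sequence. The outer coefficients $c_j$ can be absorbed into the parameters of the gate's successors, so the result is computed by the new architecture. If the argument of a gate converges to a point of its domain as $N\to\infty$, then its value converges to the exact value, by continuity and local uniform convergence. By induction along the graph, the output converges at each point of the set. The limits are nonzero, so all signs are correct for large $N$.
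\end{proof}

We call $\psi$ \emph{piecewise polynomial} if $\R$ is a union of finitely many intervals of positive length on each of which $\psi$ is a polynomial.

\begin{lemma}\label{lem:gates}
\begin{enumerate}
\item If $\psi$ is smooth near $t_0$ and $\psi^{(k)}(t_0)\ne0$ for some $k\ge1$, then $\psi$ simulates $t^k$ with $k$ units.
\item The sigmoid simulates $t^k$ with $k$ units for every $k\ge1$. It simulates each of $\exp$ and $\step$ with one unit.
\item Let $\psi$ be piecewise polynomial with pieces of degree at most $d$, and neither piecewise linear nor a polynomial. Then $\psi$ simulates $t$, $t^2$, and $\step$ with $1$, $2$, and $d+1$ units, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, as $\delta\to0$ we have
\[
\delta^{-k}\sum_{j=0}^k(-1)^{k-j}\binom kj\psi(t_0+j\delta t)\longrightarrow\psi^{(k)}(t_0)\,t^k
\]
uniformly on compact sets, and the term with $j=0$ is constant.

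For the second part, no derivative of $\sigma$ vanishes identically. Moreover, $e^T\sigma(t-T)\to e^t$ and $\sigma(Tt)\to\step(t)$ as $T\to\infty$.

For the third part, some piece has degree at least two, which gives $t$ and $t^2$. There is also a point $t_0$ with different polynomials $f_-$ and $f_+$ on its two sides. Choose $0\le k\le d$ with $f_-^{(k)}(t_0)\ne f_+^{(k)}(t_0)$. As $\delta\downarrow0$, the function
\[
\delta^{-2k}\sum_{j=0}^k(-1)^{k-j}\binom kj\psi(t_0+\delta t+j\delta^2)
\]
converges locally uniformly to $f_-^{(k)}(t_0)$ on $t<0$ and to $f_+^{(k)}(t_0)$ on $t>0$. An affine rescaling gives $\step$.
\end{proof}

\section{Polynomials for bit extraction}\label{sec:poly}

Let $a[i]$ denote the coefficient of $2^i$ in the binary expansion of an integer $a\ge0$. For $0\le i<n$ and $q>0$, define
\[
P_{i,q}(X)=\sum_{a=0}^{2^n-1}\bigl(2a[i]-1\bigr)\,q^{a^2}X^a.
\]
The sign of this polynomial reads one bit of a number placed in the exponent.

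\begin{lemma}\label{lem:sign}
Let $0<q\le1/16$, let $a\in\{0,\dots,2^n-1\}$, and let $|\theta-a|\le1/4$. Then $P_{i,q}(q^{-2\theta})$ is positive if $a[i]=1$ and negative if $a[i]=0$.
\end{lemma}

\begin{proof}
We have $q^{\theta^2}P_{i,q}(q^{-2\theta})=\sum_b(2b[i]-1)q^{(b-\theta)^2}$. If $|b-a|=k\ge1$, then $(b-\theta)^2-(a-\theta)^2\ge k^2-k/2\ge k/2$. The terms with $b\ne a$ therefore have total absolute value at most $2\sum_{k\ge1}4^{-k}=2/3$ times that of the term with $b=a$.
\end{proof}

We call a pair $(r,n)$ \emph{admissible} if $r\ge2$ is a power of two and $n=wK^2$, where $K=r^{r^2}$ and $w\ge K^2$ is an integer. For such a pair, $r$ and $\log n$ are at most $\sqrt n\le n/r$. Factors of $n$ and $2^r$ can thus be absorbed into $2^{O(n/r)}$.

\begin{lemma}\label{lem:decomp}
For every admissible pair $(r,n)$, there is a set $\cE\subseteq\{0,\dots,2^n-1\}$ of size at most $r^32^{n/r}$ with the following property. For all $0\le i<n$ and $q>0$, the polynomial $P_{i,q}$ is a sum of $2^{O(n/r)}$ products of $r$ factors, and each factor is a real linear combination of $\{X^k:k\in\cE\}$. The implied constant is absolute.
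\end{lemma}

\begin{proof}[Proof sketch]
Following \cite{Frijio}, we express $P_{i,q}$ as a sum over the edge labelings of a complete multigraph on $K$ vertices, with $O(n)$ bits of labels in total. We arrange the vertices in a square grid. An algebraic identity splits the sum into terms in which either the rows or the columns can be merged into single vertices. Each merge takes the square root of the number of vertices and divides our bound on the label length by $\sqrt2$. After $2\log r$ merges, there are $r$ vertices and $O(n/r)$ bits of labels. Appendix~\ref{app:decomp} contains the complete proof.
\end{proof}

\subsection{The shattered set and the choice of parameters}\label{sec:setup}

Both constructions have inputs $x=(x_u)_{1\le u\le M}$ and $y=(y_{j,i})_{1\le j\le m,\,0\le i<n}$. We shatter the $Mmn$ points at which $x$ and $y$ are standard basis vectors, and we denote these points by $(u,j,i)$.

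Fix a labeling and an index $u$. Let $a_j\in\{0,\dots,2^n-1\}$ be the integer for which $a_j[i]$ is the label of $(u,j,i)$. Put $\eta=2^{-n-2}$ and $\theta_{m+1}=0$, and define
\begin{equation}\label{eq:theta}
\theta_j=a_j+\eta\,\theta_{j+1}\qquad(j=m,\dots,1).
\end{equation}
Downward induction gives $0\le\theta_j<2^n$ and $0\le\theta_j-a_j\le1/4$.

The inputs $x_u$ feed a single identity gate, the \emph{selector}. The weight on the edge from $x_u$ encodes the number $\theta_1$ belonging to $u$. No other parameter of the circuit depends on the labeling.

The other gates form at most $m+1$ consecutive \emph{blocks} of $2^{O(n/r)}$ gates each. Such a gate reads only the selector, gates of its own or the preceding block, and at most $n$ inputs. The output reads only gates. For a fixed activation, Lemma~\ref{lem:gates} will simulate the selector with one unit and every other gate with $O(r)$ units. The architecture given by Lemma~\ref{lem:sim} then has at most
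\begin{equation}\label{eq:count}
M+m\,2^{C_1n/r}
\end{equation}
parameters, where $C_1\ge1$ depends only on the activation. Let $c_1=1/(8C_1)$.

\begin{lemma}\label{lem:param}
Let $\Lambda=\log(W/L)$ be sufficiently large, and let $r\ge2$ be a power of two with
\begin{equation}\label{eq:r}
r^{4r^2}\le c_1\Lambda.
\end{equation}
Then there is an admissible pair $(r,n)$ with $c_1r\Lambda/2\le n\le c_1r\Lambda$ for which \eqref{eq:count} is at most $W$ whenever $M\le W/2$ and $m\le L$. Moreover, $r=2$ satisfies \eqref{eq:r}, and the largest power of two that does so is $\Theta(\rho(W/L))$.
\end{lemma}

\begin{proof}
Take $w=\lfloor c_1r\Lambda/K^2\rfloor$ and $n=wK^2$. Condition \eqref{eq:r} says that $K^4\le c_1\Lambda$, so $w\ge K^2$ and $n$ lies in the stated range. Also $m2^{C_1n/r}\le L\,2^{\Lambda/8}\le W/2$. The largest $r$ satisfies $r^{4r^2}\le c_1\Lambda<(2r)^{16r^2}$. Hence $r^2\log r=\Theta(\log\Lambda)$, which gives $r=\Theta(\sqrt{\log\Lambda/\log\log\Lambda})$.
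\end{proof}

\section{Sigmoid networks}\label{sec:sigmoid}

\begin{theorem}\label{thm:sigmoid}
There are constants $c,C>0$ such that, for all $L\ge4$ and $W\ge CL$,
\[
\VC_\sigma(W,L)\ge c\,WL\log(W/L)\,\rho(W/L).
\]
In particular, $\VC_\sigma(W,4)/(W\log W)\to\infty$.
\end{theorem}

We obtain the theorem by combining Lemma~\ref{lem:param} with the following construction, which reads $n$ bits in every four layers.

\begin{lemma}\label{lem:sigmoid}
For every admissible $(r,n)$ and all $M,m\ge1$, a sigmoid architecture with at most $4m$ layers and at most $M+m2^{C_1n/r}$ parameters shatters the $Mmn$ points $(u,j,i)$.
\end{lemma}

\begin{proof}
Let $q=1/16$ and $X_j=q^{-2\theta_j}$. The weight from $x_u$ to the selector is the number $\theta_1$ belonging to $u$. For $j=1,\dots,m$, we use the following gates.
\begin{enumerate}
\item Layer $4j-3$ has an identity gate with value $\theta_j$. For $j=1$, this is the selector. For $j>1$, it computes
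\[
\eta^{-1}\Bigl(\theta_{j-1}-\sum_{i<n}2^ia_{j-1}[i]\Bigr)
\]
from the gates already built, and this equals $\theta_j$ by \eqref{eq:theta}.

\item Layer $4j-2$ has one exponential gate for each $k\in\cE$, with value $\exp(2k\ln(16)\,\theta_j)=X_j^k$.

\item Layer $4j-1$ consists of gates $t^{r+1}$. By Lemma~\ref{lem:decomp}, both $P_{i,q}(X_j)$ and $y_{j,i}P_{i,q}(X_j)$ are sums of $2^{O(n/r)}$ products of $r+1$ affine functions of $y_{j,i}$ and the exponential gates. In the first case, the extra factor is $1$. We apply the polarization identity
\[
t_0t_1\cdots t_r=\frac1{2^{r+1}(r+1)!}\sum_{\varepsilon\in\{-1,1\}^{r+1}}\varepsilon_0\cdots\varepsilon_r\,(\varepsilon_0t_0+\dots+\varepsilon_rt_r)^{r+1}
\]
to each product. Both quantities, for all $i$, then become linear combinations of $2^{O(n/r)}$ gates in this layer.

\item If $j<m$, layer $4j$ has the $n$ gates $\step(P_{i,q}(X_j))$. By Lemma~\ref{lem:sign}, their arguments are nonzero and their values are the bits $a_j[i]$.
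\end{enumerate}
The output, in layer $4m$, is $\sum_{j,i}y_{j,i}P_{i,q}(X_j)$. At the point $(u,j,i)$ it equals $P_{i,q}(X_j)$, which is nonzero and has the correct sign by Lemma~\ref{lem:sign}. So the circuit strictly shatters the set. It has the block form of Section~\ref{sec:setup}, and Lemmas~\ref{lem:sim} and~\ref{lem:gates} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigmoid}]
Take the largest $r$ allowed by Lemma~\ref{lem:param} and the corresponding $n$, so that $n=\Theta(\log(W/L)\rho(W/L))$. Apply Lemma~\ref{lem:sigmoid} with $M=\lfloor W/2\rfloor$ and $m=\lfloor L/4\rfloor\ge L/8$.
\end{proof}

By \eqref{eq:BMM}, a piecewise polynomial architecture of constant depth needs $\Omega(2^\ell/\ell)$ parameters to compute all Boolean functions of $\ell$ variables. Sigmoid architectures need fewer.

\begin{cor}
For all large $\ell$, a sigmoid architecture with five hidden layers and
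\[
O\left(\frac{2^\ell}{\ell}\sqrt{\frac{\log\log\ell}{\log\ell}}\right)
\]
parameters shatters $\{0,1\}^\ell$.
\end{cor}

\begin{proof}
Let $r$ be the largest power of two with $r^{4r^2}\le c_1\ell$, and let $n$ be the largest power of two with $n\le c_1r\ell$. Then $n\ge K^4$, so $(r,n)$ is admissible, and $n=\Theta(\ell\sqrt{\log\ell/\log\log\ell})$. Put $m=1$ and $M=2^\ell/n$, and regard a point of $\{0,1\}^\ell$ as a pair $(u,i)$.

A first layer of step gates computes the indicators of all values of $i$, and of all values of each half of the bits of $u$. It has $O((\sqrt M+n)\ell)$ parameters. A second layer computes the $M$ indicators of $u$, each as a conjunction of two gates. We feed these indicators to the circuit in the proof of Lemma~\ref{lem:sigmoid} and apply Lemma~\ref{lem:sim}. Since $2^{C_1n/r}\le2^{\ell/8}$, the total number of parameters is $O(M)$.
\end{proof}

\begin{note}
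The results of this section also hold for $\tanh(t)=2\sigma(2t)-1$ and for softplus, ELU, SiLU, and GELU. Each of the last four is analytic and not a polynomial on $t<0$, so it simulates all powers. As $T\to\infty$, each satisfies $\psi(Tt+1)-\psi(Tt)\to\step(t)$. The exponential is, respectively, the limit of
\[
e^T\psi(t-T),\qquad e^T\bigl(\psi(t-T)+1\bigr),\qquad -\frac{e^T}{T}\,\psi(t-T),\qquad \frac{\psi(t/T-T)}{\psi(-T)}.
\]
\end{note}

\section{Piecewise polynomial networks}\label{sec:pp}

\begin{theorem}\label{thm:pp}
Let $\psi$ be piecewise polynomial, and neither piecewise linear nor a polynomial. There are constants $c,C>0$ such that, whenever $W\ge CL$ and $L\ge2\log(W/L)$,
\[
\VC_\psi(W,L)\ge c\,WL\log(W/L)\,\frac{R}{\log R},\qquad\text{where }R=\min\left\{\frac{L}{\log(W/L)},\ \rho(W/L)\right\}.
\]
\end{theorem}

The construction has no exponential gates. It spends $2n$ layers computing high powers at the start, and afterwards reads $n$ bits in every $O(\log r)$ layers.

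\begin{lemma}\label{lem:pp}
Let $\psi$ be as in Theorem~\ref{thm:pp}. For every admissible $(r,n)$ and all $M,m\ge1$, a $\psi$-architecture with at most $2n+m(2\log r+3)+1$ layers and at most $M+m2^{C_1n/r}$ parameters shatters the $Mmn$ points $(u,j,i)$.
\end{lemma}

\begin{proof}
We use a different base for each block. Define
\[
q_j=16^{-\eta^{\,j-m}}\qquad\text{and}\qquad X_j=q_j^{-2\theta_j}\qquad(1\le j\le m).
\]
Then $q_j\le1/16$ and $q_{j+1}=q_j^{\eta}$. By \eqref{eq:theta}, for $j<m$,
\begin{equation}\label{eq:update}
X_{j+1}=q_j^{-2\eta\theta_{j+1}}=X_j\,q_j^{2a_j}.
\end{equation}
The weight from $x_u$ to the selector is the number $X_1$ belonging to $u$.

Call a quantity \emph{available at layer $t$} if it is an affine function of gates in layers at most $t$. Since $4fg=(f+g)^2-(f-g)^2$, two square gates multiply two available quantities in one further layer. A product of $r$ available quantities takes $\log r$ layers.

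\smallskip
\emph{Initial block.} Repeated squaring makes $X_1^{2^i}$ available at layer $n$ for every $i<n$. For $k\in\cE$, the power $X_1^k$ is a product of at most $n$ of these numbers. All these powers are therefore available at layer $2n$, using $O(n|\cE|)$ gates.

\smallskip
\emph{Reading the bits.} Suppose that all $X_j^k$ with $k\in\cE$ are available at layer $t$. The set $\cE$ in Lemma~\ref{lem:decomp} does not depend on the base. Hence all $P_{i,q_j}(X_j)$ are available at layer $t+\log r$, using $2^{O(n/r)}$ gates. By Lemma~\ref{lem:sign}, step gates in layer $t+\log r+1$ compute the bits $a_j[i]$.

\smallskip
\emph{Updating the powers.} For $j<m$, divide the bits of $a_j$ into $r$ groups of $n/r$ consecutive bits. Thus $a_j=\sum_{h=0}^{r-1}v_h2^{hn/r}$ with $0\le v_h<2^{n/r}$. In layer $t+\log r+2$, place a gate $I_{h,v}=\ind[v_h=v]$ for each $h<r$ and $v<2^{n/r}$. It applies $\step$ to $1/2$ minus the Hamming distance between $v_h$ and $v$, which is an affine function of the bits. For every $k\in\cE$, the numbers
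\[
\mu_{k,h}=\sum_{v<2^{n/r}}q_j^{\,2kv2^{hn/r}}\,I_{h,v}
\]
are available at the same layer, because their coefficients are constants. By \eqref{eq:update},
\[
X_{j+1}^k=X_j^k\prod_{h=0}^{r-1}\mu_{k,h}.
\]
These products take $\log r+1$ more layers. So all $X_{j+1}^k$ with $k\in\cE$ are available at layer $t+2\log r+3$, and the block has $2^{O(n/r)}$ gates.

\smallskip
\emph{Output.} Block $j$ also contains the $n$ gates $\step(a_j[i]+y_{j,i}-3/2)$, in layer $t+\log r+2$. The output is the sum of these gates over all $j$ and $i$, minus $1/2$. At the point $(u,j,i)$, it equals $a_j[i]-1/2$. No step gate receives the argument $0$, so the circuit strictly shatters the set. It has the block form of Section~\ref{sec:setup}, and Lemmas~\ref{lem:sim} and~\ref{lem:gates} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pp}]
Let $\Lambda=\log(W/L)$. Choose $C$ large enough that Lemma~\ref{lem:param} applies, $\Lambda\ge10$, and $\rho(W/L)\ge2$. Let $r$ be the largest power of two that satisfies \eqref{eq:r} and $r\le L/\Lambda$. Then $r$ and $R$ are both at least $2$, and $r=\Theta(R)$.

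Take $n$ from Lemma~\ref{lem:param}, and let $M=\lfloor W/2\rfloor$ and $m=\lfloor L/(10\log r)\rfloor$. Since $L\ge r\Lambda\ge10\log r$, we have $m\ge L/(20\log r)$. Since $n\le c_1r\Lambda\le L/8$, the architecture of Lemma~\ref{lem:pp} has at most $L/4+5m\log r+1\le L$ layers. It has at most $W$ parameters and shatters $Mmn=\Omega(WL\Lambda\,r/\log r)$ points.
\end{proof}

\begin{cor}\label{cor:tight}
Let $\psi$ be as in Theorem~\ref{thm:pp}. For large $W$ and $2\log W\le L\le\rho(W)\log W$,
\[
\Omega\left(\frac{WL^2}{\log(L/\log W)}\right)\le\VC_\psi(W,L)\le O(WL^2).
\]
\end{cor}

\begin{proof}
In this range, $\log(W/L)=\Theta(\log W)$ and $\rho(W/L)=\Theta(\rho(W))$. Thus $R=\Theta(L/\log W)$ in Theorem~\ref{thm:pp}. The upper bound is \eqref{eq:BMM}.
\end{proof}

\begin{cor}
A piecewise polynomial activation $\psi$ satisfies $\VC_\psi(W,L)=O(WL\log W)$, uniformly in $W$ and $L$, if and only if it is piecewise linear or a polynomial.
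\end{cor}

\begin{proof}
The bound for piecewise linear $\psi$ is proved in \cite{BHLM}. If $\psi$ is a polynomial, the output is a polynomial of degree $D=2^{O(L)}$ in the parameters, so the VC dimension is $O(W\log(2D))=O(WL)$ by \cite{GJ}. In every other case, Corollary~\ref{cor:tight} with $L=\lfloor\rho(W)\log W\rfloor$ gives $\VC_\psi(W,L)/(WL\log W)=\Omega(\rho(W)/\log\rho(W))$, which is unbounded.
\end{proof}

\section{Discussion and open questions}

The order $WL\log W$ does not bound the VC dimension of sigmoid networks, even at constant depth, or that of general piecewise polynomial networks. The separations are asymptotic: the factor $\rho$ grows very slowly, and the constructions use very large weights.

We have not determined the exact order in either case. For sigmoid networks of constant depth, our bound is still far below that of \cite{KM}. Can their VC dimension reach $W^{1+\varepsilon}$, and can two hidden layers already exceed $W\log W$? For piecewise polynomial networks, can the factor $\log(L/\log W)$ in Corollary~\ref{cor:tight} be removed, and does the nearly quadratic growth continue to greater depths? Our range of depths is limited by the condition $n\ge r^{4r^2}$ in Lemma~\ref{lem:decomp}. A decomposition under a substantially weaker condition would strengthen both theorems.

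\begin{thebibliography}{99}
\bibitem{AB} M.~Anthony and P.~L. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.
\bibitem{BHLM} P.~L. Bartlett, N.~Harvey, C.~Liaw, and A.~Mehrabian. Nearly-tight VC-dimension and pseudodimension bounds for piecewise linear neural networks. \emph{J. Mach. Learn. Res.}, 20, 2019.
\bibitem{BMM} P.~L. Bartlett, V.~Maiorov, and R.~Meir. Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Computation}, 10, 1998.
\bibitem{BW} P.~L. Bartlett and R.~C. Williamson. The VC dimension and pseudodimension of two-layer neural networks with discrete inputs. \emph{Neural Computation}, 8, 1996.
\bibitem{BH} E.~B. Baum and D.~Haussler. What size net gives valid generalization? \emph{Neural Computation}, 1, 1989.
\bibitem{BEHW} A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}, 36, 1989.
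\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon 2610.00577, 2026. As cited in \cite{Frijio}.
\bibitem{Frijio} D.~Frijio. A disproof of the $\tau$-conjecture for Newton polygons. arXiv:2612.49731, 2026.
\bibitem{Gerko} A.~Gerko (contributor). Superpolynomially many limit cycles in planar polynomial systems. Preprint, Hexagon 2612.06171, 2026. As cited in \cite{Frijio}.
\bibitem{GJ} P.~W. Goldberg and M.~R. Jerrum. Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Machine Learning}, 18, 1995.
\bibitem{KM} M.~Karpinski and A.~Macintyre. Polynomial bounds for VC dimension of sigmoidal and general Pfaffian neural networks. \emph{J. Comput. Syst. Sci.}, 54, 1997.
\bibitem{Koiran} P.~Koiran. Shallow circuits with high-powered inputs. In \emph{Innovations in Computer Science}, 2011.
\bibitem{KS} P.~Koiran and E.~D. Sontag. Neural networks with quadratic VC dimension. \emph{J. Comput. Syst. Sci.}, 54, 1997.
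\bibitem{LLPS} M.~Leshno, V.~Y. Lin, A.~Pinkus, and S.~Schocken. Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. \emph{Neural Networks}, 6, 1993.
\bibitem{Maass} W.~Maass. Neural nets with superlinear VC-dimension. \emph{Neural Computation}, 6, 1994.
\bibitem{Sakurai} A.~Sakurai. Tight bounds for the VC-dimension of piecewise polynomial networks. In \emph{Advances in Neural Information Processing Systems 11}, 1998.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:poly} on polynomials for bit extraction}\label{app:decomp}

This appendix proves Lemma~\ref{lem:decomp}. Lemmas~\ref{lem:sep} and~\ref{lem:merge} are forms of Lemmas 3.1 and 4.1 of \cite{Frijio}, and the initial diagram comes from Section 2 of that paper. Our proof of Lemma~\ref{lem:sep} replaces the sum over matchings used there by a product expansion.

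Let $p(e)$ be the number of partitions of the integer $e\ge0$. We use that $p$ is nondecreasing and satisfies the classical bound $p(e)\le\exp(3\sqrt e)$.

\begin{lemma}\label{lem:sep}
Let $e_0,e_1\ge0$ be integers and $E=e_0+e_1$. Let $a,c$ range over a set of size $p(e_0)$, and $b,d$ over a set of size $p(e_1)$. There are real arrays $F_0,\dots,F_{2E}$ with
\[
\ind[a=c]\,\ind[b=d]=\sum_{s=0}^{2E}F_s(a,b,c,d)
\]
that satisfy the following two bounds, where $s'=2E-s$.
\begin{enumerate}
\item As a matrix indexed by $(a,b)$ and $(c,d)$, the array $F_s$ has rank at most $(s+1)^2p(s)$.
\item As a matrix indexed by $(a,d)$ and $(c,b)$, the array $F_s$ has rank at most $(s'+1)^2p(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA,\cB,\cC,\cD$ be disjoint sets of $N=E+1$ variables each, and let $z$ be one more variable. Define
\[
\alpha(x,y)=1-zxy,\qquad\beta(x,y)=1-z(x+y-xy),\qquad\gamma(x,y)=1-x-y+zxy.
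\]
Write $\alpha[\cA,\cC]=\prod_{x\in\cA,\,y\in\cC}\alpha(x,y)$, and similarly in the other cases. Consider the formal power series
\[
H=\prod_x(1-x)^{-2N}\cdot\alpha[\cA,\cC]\,\alpha[\cB,\cD]\cdot\beta[\cA,\cD]\,\beta[\cB,\cC]\cdot\gamma[\cA,\cB]\,\gamma[\cC,\cD],
\]
where the first product is over all $4N$ variables other than $z$. In $\alpha$, $\beta$, and $\gamma$, each occurrence of $z$ is multiplied by at least one of these variables. So the coefficient in $H$ of a monomial of degree $k$ in the $4N$ variables is a polynomial in $z$ of degree at most $k$.

We also need the dual Cauchy identity. For finite families $(f_x)$ and $(g_y)$ in a commutative ring,
\begin{equation}\label{eq:cauchy}
\prod_{x,y}(1-zf_xg_y)=\sum_\lambda(-z)^{|\lambda|}\,\mathsf e_\lambda(f)\,\mathsf m_\lambda(g).
\end{equation}
Here $\lambda$ ranges over partitions, and $\mathsf e_\lambda$ and $\mathsf m_\lambda$ are the elementary and monomial symmetric polynomials. The identity follows by expanding $\prod_y\sum_k(-zg_y)^k\mathsf e_k(f)$.

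\smallskip
\emph{Definition of $F_s$.} Identify $a,c$ with partitions of $e_0$, and $b,d$ with partitions of $e_1$. Since $N\ge e_0$, the $\mathsf e_\lambda$ with $|\lambda|=e_0$ are linearly independent in $N$ variables, and so are the $\mathsf m_\lambda$. We can therefore choose linear functionals $\Phi_a$ on series in $\cA$ and $\Psi_c$ on series in $\cC$ that depend only on the homogeneous part of degree $e_0$ and satisfy
\[
\Phi_a(\mathsf e_\lambda)=(-1)^{e_0}\,\ind[\lambda=a],\qquad\Psi_c(\mathsf m_\lambda)=\ind[\lambda=c].
\]
Choose functionals for $b$ on $\cB$ and for $d$ on $\cD$ in the same way, with degree $e_1$. Applying the four functionals to $H$ gives a polynomial $H_{abcd}(z)$ of degree at most $2E$. Let $F_s(a,b,c,d)$ be its coefficient of $z^s$.

At $z=1$, both $\beta$ and $\gamma$ equal $(1-x)(1-y)$, and they cancel the first product in $H$. What remains is $\prod_{\cA\times\cC}(1-xy)\prod_{\cB\times\cD}(1-xy)$. By \eqref{eq:cauchy}, $\sum_sF_s=H_{abcd}(1)=\ind[a=c]\,\ind[b=d]$.

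\smallskip
\emph{First rank bound.} Let $\varphi(x)=(1-x)/(1-zx)$. Direct expansion gives
\[
\beta(x,y)=(1-zy)\bigl(1-zx\varphi(y)\bigr),\qquad
\alpha(x,y)=\frac{(1-zx)(1-zy)}{1-z}\bigl(1-z\varphi(x)\varphi(y)\bigr).
\]
Set $f_x=x$ for $x\in\cA\cup\cC$ and $f_x=\varphi(x)$ for $x\in\cB\cup\cD$. Each factor of $H$ that joins some $x\in\cA\cup\cB$ to some $y\in\cC\cup\cD$ is then $1-zf_xf_y$, multiplied by a series in $(z,x)$ and a series in $(z,y)$. By \eqref{eq:cauchy},
\[
H=\sum_\lambda z^{|\lambda|}\,U_\lambda(z;\cA,\cB)\,V_\lambda(z;\cC,\cD)
\]
for some formal power series $U_\lambda$ and $V_\lambda$. Applying the functionals gives
\[
H_{abcd}(z)=\sum_\lambda z^{|\lambda|}\,u_\lambda(z;a,b)\,v_\lambda(z;c,d),
\]
where $u_\lambda$ and $v_\lambda$ are power series in $z$. The coefficient of $z^s$ is thus a sum of matrices of rank at most one, indexed by pairs $(\lambda,k)$ with $k\ge0$ and $|\lambda|+k\le s$. There are at most $(s+1)^2p(s)$ such pairs.

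\smallskip
\emph{Second rank bound.} In $H$, simultaneously replace $z$ by $1/z$ and every other variable $x$ by $zx$. This fixes $\alpha$, exchanges $\beta$ and $\gamma$, and changes the first product to $\prod_x(1-zx)^{-2N}$. Apart from that product, which does not join any two of the four sets, the new series is $H$ with $\cB$ and $\cD$ exchanged. The preceding argument therefore applies to it with the split $\cA\cup\cD$, $\cC\cup\cB$. The four functionals send the new series to $z^{2E}H_{abcd}(1/z)$, whose coefficient of $z^{s'}$ is $F_s$.
\end{proof}

A \emph{diagram of multiplicity $\nu$} is a directed multigraph with exactly $\nu$ edges for each ordered pair of vertices, loops included, together with the following data. Each edge has an integer \emph{level} $e\ge0$ and the label set $\{0,\dots,p(e)-1\}$. Each vertex has a \emph{table}, which assigns a polynomial in $\R[X]$ to every labeling of the edge ends at that vertex. The two ends of a loop are labeled separately. The \emph{value} of the diagram is the sum, over all labelings in which the two ends of each edge agree, of the product of the table entries.

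\begin{lemma}\label{lem:merge}
Consider a diagram whose vertices form a $Q\times Q$ grid. Suppose that it has even multiplicity $\nu$, has $J=\nu Q^4$ edges, and has total level at most $E$. Its value is the sum of the values of at most $(2E+1)^{3J/2}$ diagrams, each with $Q$ vertices, multiplicity $\nu Q^2/2$, $J/2$ edges, and total level at most $E$.

The vertices of each new diagram are either the rows or the columns of the grid. Each new table entry is a real linear combination of products that contain one entry from each old vertex in the corresponding row or column.
\end{lemma}

\begin{proof}
Number each family of parallel edges from $1$ to $\nu$. For odd $t$, pair the $t$th edge from $(i,j)$ to $(k,l)$ with the $(t+1)$st edge from $(i,l)$ to $(k,j)$. This divides the edges into $J/2$ pairs. In a pair $\pi$, let $a,c$ label the tail and head of the first edge, and let $b,d$ label the tail and head of the second. Then $a,b$ belong to row $i$ and $c,d$ to row $k$. Likewise, $a,d$ belong to column $j$ and $c,b$ to column $l$. Let $E_\pi$ be the sum of the two levels.

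Write the value as a sum over independent labels of all edge ends, with a factor $\ind[a=c]\ind[b=d]$ for each pair. Expand these factors by Lemma~\ref{lem:sep}. This gives at most $(2E+1)^{J/2}$ terms, one for each choice of indices $(s_\pi)$. In each term,
\[
\sum_\pi s_\pi+\sum_\pi(2E_\pi-s_\pi)\le2E,
\]
so one of the two sums is at most $E$.

Suppose that the first sum is at most $E$. By the first rank bound, each $F_{s_\pi}$ is a sum of at most $(2E+1)^2$ arrays of the form
\[
\sum_{\ell=0}^{p(s_\pi)-1}U(\ell,a,b)\,V(\ell,c,d).
\]
Choose one such array for every pair, in one of at most $(2E+1)^J$ ways. For each pair, create an edge of level $s_\pi$ from row $i$ to row $k$, with label $\ell$. Assign $U$ to its tail and $V$ to its head. To define the table of a row, multiply its old table entries by the factors assigned to its new edge ends, and sum over the labels of all old edge ends in the row. Each old edge end belongs to exactly one row. By distributivity, the new diagram has the value of the chosen term.

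If the first sum exceeds $E$, use the columns, the second rank bound, and the levels $2E_\pi-s_\pi$. In either case, each ordered pair of new vertices receives $\nu Q^2/2$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Recall that $K=r^{r^2}$, $n=wK^2$, and $w\ge K^2$. Let $B=2^w$. Write $a\in\{0,\dots,2^n-1\}$ in base $B$ as $a=\sum_{0\le v,t<K}d_{v,t}B^{v+Kt}$, and define
\[
h_v(Z)=\sum_{t<K}d_{v,t}Z^t,\qquad h(Z)=\sum_{v<K}B^vh_v(Z).
\]
Then $a=h(B^K)$. The polynomial $h^2$ has degree less than $2K$. By Lagrange interpolation, there are numbers $\xi_0,\dots,\xi_{2K-1}$, independent of $a$, with
\begin{equation}\label{eq:square}
a^2=\sum_{u=0}^{2K-1}\xi_u\,h(u)^2.
\end{equation}

\smallskip
\emph{The initial diagram.} Take the vertices $0,\dots,K-1$ and multiplicity two, and give every edge level $5w^2$. The two edges from $v$ to $v'$ will carry $h_v(v')$ and $h_v(v'+K)$. These are nonnegative integers smaller than $B(2K)^K\le2^{2w}$. They are valid labels because $p(5w^2)\ge2^{2w}$: the subsets of $\{2,\dots,2w+1\}$, padded with parts equal to one, give distinct partitions of $5w^2$.

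The table entry at $v$ is zero unless its outgoing labels are $h_v(0),\dots,h_v(2K-1)$ for some digits $d_{v,t}\in\{0,\dots,B-1\}$. Such digits are unique. In that case, for $u\in\{v,v+K\}$, let $\ell_{v',u}$ be the incoming label from $v'$ that corresponds to $u$, and put $z_u=\sum_{v'}B^{v'}\ell_{v',u}$. The entry is
\[
X^{B^vh_v(B^K)}\;q^{\,\xi_vz_v^2+\xi_{v+K}z_{v+K}^2}.
\]
At the one vertex whose digits contain bit $i$ of $a$, we also multiply the entry by $2a[i]-1$.

The labelings that contribute to the value correspond bijectively to the integers $a<2^n$, and for each of them $z_u=h(u)$. By \eqref{eq:square}, the value is $P_{i,q}(X)$. The diagram has $J=2K^2$ edges and total level $E=10K^2w^2$, so $JE=20n^2$.

\smallskip
\emph{The number of products.} Apply Lemma~\ref{lem:merge} for $2\log r$ rounds, with the grid arrangement for each round fixed in advance. The grid sides are $r^{r^2/2},r^{r^2/4},\dots,r$. They are all even, so the multiplicity stays even. The number of edges is halved in each round. We therefore obtain at most $(2E+1)^{3J}$ diagrams, each with $r$ vertices, $J/r^2$ edges, and total level at most $E$. Since $E\le10w^3$ and $r\le\sqrt w$,
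\[
\log\bigl((2E+1)^{3J}\bigr)=O(K^2\log w)=O(K^2\sqrt w)=O(n/r).
\]
By the partition bound and the Cauchy--Schwarz inequality, a final diagram has at most
\[
\exp\bigl(3\sqrt{JE/r^2}\bigr)=\exp\bigl(3\sqrt{20}\,n/r\bigr)
\]
labelings of its edges. Each labeling contributes one product of $r$ table entries. Hence $P_{i,q}$ is a sum of $2^{O(n/r)}$ such products.

\smallskip
\emph{The set of exponents.} A final vertex represents a set $S$ of $K/r$ initial vertices. Its entries are linear combinations of products with one initial entry from each $v\in S$. Every exponent of $X$ in these entries has the form $\sum_{v\in S}\sum_{t<K}d_{v,t}B^{v+Kt}$. There are $B^{K^2/r}=2^{n/r}$ such integers, all smaller than $2^n$.

The set $S$ is determined by the sequence of row or column choices and by the choice of a final vertex. There are at most $2^{2\log r}\cdot r=r^3$ possibilities. Let $\cE$ be the union of the corresponding sets of exponents. Then $|\cE|\le r^32^{n/r}$, and $\cE$ depends on neither $i$ nor $q$.
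\end{proof}

\end{document}
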